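\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathfrak O}
\newcommand{\LT}{\mathcal L_T}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathbf G}
\newcommand{\sub}{\subseteq}
\newcommand{\mi}{\smallsetminus}
\newcommand{\cpt}{\complement}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Faithful approximation in $T$-convex valued fields]{Homotopy-faithful approximation by o-minimal sets in $T$-convex valued fields}
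\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every o-minimal theory $T$ of fields, a set $A\sub M^n$ definable in a $T$-convex valued field $(M,\OO)$ has an o-minimal approximant, in the sense of Yin, which uses $n$ new parameters and has the same singular homotopy type as $A$. Neither power-boundedness nor an extension of $T$ is needed, and the number $n$ is optimal. It follows that $A$ has the homotopy type of a finite complex, and that a definable family of such sets realizes only finitely many homotopy types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete o-minimal theory $T$, in a language $\LT$, whose models expand real closed fields. Let $M\models T$, and let $\RR$ be a sufficiently saturated elementary extension of $M$. Unless a valued field is named, ``definable'' refers to $\LT$, and for an $M$-definable $D\sub\RR^n$ we write $D(M)=D\cap M^n$. Let $\OO$ be a \emph{$T$-convex} subring of $M$, that is, a proper convex subring closed under all continuous $\emptyset$-definable functions $M\to M$ \cite{DL}.

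Suppose that $A\sub M^n$ is definable, with parameters, in $(M,\OO)$. Following Yin \cite{Yin}, we call a definable set $P\sub\RR^n$ an \emph{approximant} of $A$ if, for every $M$-definable set $D$,
\[
D(M)\sub A\ \Longrightarrow\ D\sub P
\qquad\text{and}\qquad
A\sub D(M)\ \Longrightarrow\ P\sub D .
\]
In particular $P\cap M^n=A$. Here $P$ may use any parameters from $\RR$; we shall keep track of them separately. The main result of \cite{Yin} reads as follows.

\begin{thm}[{\cite[Theorem~4.4]{Yin}}]\label{yin}
Let $T=T_0\sub T_1\sub\cdots$ be power-bounded o-minimal theories such that the field of exponents of each is bounded in that of the next. Suppose that $(M,\OO)$ expands to a $\bigcup_iT_i$-convex valued field. Then every $A\sub M^n$ definable in $(M,\OO)$ has an approximant, which may be taken from a one-parameter family definable in $T_{n-1}$.
\end{thm}

The stated motivation for this theorem is the search for a singular homology of sets definable in $(M,\OO)$. There is a natural candidate. Let $S_M(A)$ be the simplicial set whose $k$-simplices are the continuous $M$-definable maps $\Delta^k(M)\to M^n$ with image in $A$. Fichou and Shiota \cite{FS} studied such homology groups for subsets of Nash manifolds over the field of algebraic Puiseux series that are cut out by requiring one function to be infinitesimal, and recovered the homology of the real Milnor fibre. For general $A$ and any approximant $P$, extension of scalars gives a map $S_M(A)\to S_\RR(P)$. We call $P$ \emph{faithful} if this map is a weak homotopy equivalence. An approximant need not be faithful (Example~\ref{examples}), and Theorem~\ref{yin} makes no topological assertion.

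So three questions remain. Are the hypotheses on $T$ necessary? How many new parameters does an approximant need? Can it be chosen faithful? We answer all three.

The \emph{gap} of $\OO$ is the set $G(\OO)$ of those $w\in\RR$ that lie above $\OO$ and below all positive elements of $M\mi\OO$. For $u,v\in G(\OO)$, write $u\ll v$ if $f(u)<v$ for every continuous $\emptyset$-definable $f:\RR\to\RR$. For real closed fields this says that $u^k<v$ for all $k\in\mathbb N$.

\begin{thm}\label{main}
Let $A\sub M^n$, $n\ge1$, be definable in $(M,\OO)$. There is an $M$-definable family $(P_u)_{u\in\RR^n}$ such that $P_u$ is a faithful approximant of $A$ whenever $u_1\ll\dots\ll u_n$ lie in $G(\OO)$.
\end{thm}

These parameters are exactly what is needed, even if faithfulness is dropped.

\begin{thm}\label{sharp}
Let $A_n$ be the set of points of $M^n$ with an even number of coordinates above $\OO$. If $M\preccurlyeq N\preccurlyeq\RR$ and $A_n$ has an $N$-definable approximant, then $N\cap G(\OO)$ contains elements $u_1\ll\dots\ll u_n$. In particular, no approximant of $A_n$ is definable from $M$ and fewer than $n$ further elements.
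\end{thm}

Faithfulness yields a finiteness theorem whose statement does not mention approximants. To our knowledge it is new already for real closed valued fields.

\begin{cor}\label{finite}
If $A\sub M^n$ is definable in $(M,\OO)$, then $S_M(A)$ has the homotopy type of a finite simplicial complex of dimension at most $n$. This homotopy type is invariant under elementary extensions of $(M,\OO)$. It takes only finitely many values as $A$ runs through a family definable in $(M,\OO)$.
\end{cor}

Extensions of $T$ are needed only if the $n$ parameters are to be generated from a single one.

\begin{cor}\label{oneparameter}
Suppose that $(M,\OO)$ expands to a $T'$-convex valued field, where $T'\supseteq T$ is o-minimal, and choose $\RR$ to be an elementary extension of this $T'$-model. Let $\zeta_0,\dots,\zeta_{n-1}$ be $\emptyset$-definable in $T'$ and tend to $+\infty$. Suppose that $\zeta_{i+1}$ eventually exceeds $f\circ\zeta_i$ for every $f$ that is $\emptyset$-definable in $T$. Then, in Theorem~\ref{main}, $P_{(\zeta_0(v),\dots,\zeta_{n-1}(v))}$ is a faithful approximant of $A$ for every $v\in G(\OO)$.
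\end{cor}

Theorem~\ref{yin} follows on taking $\zeta_i(x)=x^{a_i}$, where $a_0=1$ and $a_{i+1}$ is an exponent of $T_{i+1}$ above all those of $T_i$; the parameter used in \cite{Yin} is $1/v$. One may also take the iterates of $x^{a_1}$, so that a family definable in $T_1$ serves in every dimension.

We comment on the method and on related work. By the theorem of Chernikov and Simon on honest definitions \cite{CS}, which holds in all NIP theories, either one of the two implications defining an approximant can be satisfied by a definable set with trace $A$. Here both are required at once. The use of several widely separated scales for this purpose is due to Yin, who assigns them to the coordinates of a cell decomposition. Our construction uses no decomposition. In a formula for $A$ we replace $\OO$ by $(-w,w)$. We then choose $n+1$ long and widely separated intervals in the gap, and keep a point if it satisfies the formula for some $w$ in each interval.

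This resembles, and is inspired by, the telescopes with which Gabrielov and Vorobjov \cite{GV} approximate an o-minimal set by compact ones. Our set $A$ is not o-minimal, and faithfulness is proved by a different argument, a fibrewise induction in which several valuations appear. Corollary~\ref{finite} may be compared with the finiteness theorems of Hrushovski and Loeser \cite{HL} for stable completions over algebraically closed valued fields, which we do not use.

\section{Preliminaries}

From now on $M$, $M'$, $N$ denote small elementary substructures of $\RR$, and $M\gen a$ is the definable closure of $M$ and a tuple $a$. We use the basic theory of o-minimality \cite{Dbook} freely.

A cut of $M$ is \emph{irrational} if its lower side is nonempty with no greatest element and its upper side is nonempty with no least element. If $a$ realizes such a cut, every $M$-definable set containing $a$ contains an interval $[l,r]\ni a$ with $l,r\in M$. Since a continuous definable function on $[l,r]$ is bounded, $M$ is then cofinal in $M\gen a$. Conversely, if $M$ is cofinal in $N$, every element of $N\mi M$ realizes an irrational cut.

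\begin{fact}\label{tconvex}
Let $\OO$ be a $T$-convex subring of $M$.
\begin{enumerate}
\item Every subset of $M^n$ definable in $(M,\OO)$ is a boolean combination of sets $D(M)$ and $f^{-1}(\OO)$, with $D$ and $f:M^n\to M$ both $M$-definable.
\item If $\OO'$ is a $T$-convex subring of an elementary extension of $M$ and $\OO'\cap M=\OO$, then the extension of valued fields is elementary.
\item The residue field of $\OO$, with the structure induced by $(M,\OO)$, is o-minimal.
\end{enumerate}
\end{fact}

For (1) and (2) see \cite[(3.10), (3.13)]{DL}, and for (3) see \cite[Theorem~A]{D97}. None of them requires power-boundedness.

Let $\Phi$ be the set of continuous, strictly increasing, $\emptyset$-definable functions $g:\RR\to\RR$ with $g(x)>x$. It is closed under composition and maxima. Every continuous $\emptyset$-definable $f:\RR\to\RR$ satisfies $|f(x)|\le g(|x|)$ for some $g\in\Phi$.

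\begin{defn}[Levels and gaps]
The \emph{level} of $a\in\RR$ is the least $T$-convex subring of $\RR$ containing it (compare \cite{Tyne}), namely
\[
\lambda(a)=\{b : |b|\le g(|a|)\text{ for some }g\in\Phi\}.
\]
For $a,b\geq0$ we write $a\ll b$ if $\lambda(a)\subsetneq\lambda(b)$, that is, if $g(a)<b$ for all $g\in\Phi$. A \emph{gap of $M$} is the gap of a $T$-convex subring of $M$. An element is \emph{new over $M$} if it lies in a gap of $M$.
\end{defn}

Let $w\in G(\OO)$. If $l\in\OO$ and $\OO<r\in M$, then $g(|l|)\in\OO$ and $g^{-1}(r)>\OO$ for all $g\in\Phi$, so $|l|\ll w\ll r$. It follows that $w$ is new over $M$ if and only if it is positive, is bounded by an element of $M$, and does not have the level of an element of $M$. In that case it lies in the gap of $\lambda(w)\cap M$. A gap is the set of realizations of an irrational cut. By saturation, its levels are densely ordered without endpoints.

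The case of a single gap in the next lemma goes back to \cite{DL}.

\begin{lem}\label{levels}
\begin{enumerate}
\item For $a\in\RR^n$, the elements of $M\gen a$ that are new over $M$ have at most $n$ levels.
\item Let $b_1\ll\dots\ll b_k$ be new over $M$. Then $b$ is independent over $M$, the model $M$ is cofinal in $M\gen b$, and every element of $M\gen b$ has the level of an element of $M\cup\{b_1,\dots,b_k\}$. The type of $b$ over $M$ depends only on the gaps in which the $b_i$ lie.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction we may take $n=1$. Suppose that $b\ll b'$ in $M\gen a$ lie in the gaps of $\OO\sub\OO'$. By exchange, $b'=f(b)$ for an $M$-definable $f$. This function is positive, continuous and strictly monotone on some $[l,r]\ni b$ with $l,r\in M$ positive. For $x\in M\cap[l,r]$ we have
\[
x\in\OO\iff f(x)\in\OO'\quad\text{if $f$ increases},\qquad
x\in\OO\iff f(x)\notin\OO'\quad\text{if $f$ decreases}.
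\]
So $\OO$ is definable in $(M,\OO')$. Its image in the residue field of $\OO'$ is a definable convex subring, hence is the whole field by Fact~\ref{tconvex}(3). Thus $\OO=\OO'$.

If $f$ decreases, then $f(l)>l$ and $f(r)<r$, so $f$ has a fixed point in $M\cap[l,r]$. This contradicts the second equivalence. If $f$ increases, the first equivalence transfers to $(\RR,\lambda(b))$ by Fact~\ref{tconvex}(2). This gives $b'\in\lambda(b)$, again a contradiction.

(2) Put $M_i=M\gen{b_1,\dots,b_i}$. By (1), $b_{i+1}$ is new over $M_i$, so it realizes an irrational cut of $M_i$. This gives independence and cofinality, and then (1) gives the assertion about levels. Let $b'$ be another such tuple, with each $b'_i$ in the same gap as $b_i$. An isomorphism over $M$ from $M_i$ to $M\gen{b'_1,\dots,b'_i}$ with $b_j\mapsto b'_j$ preserves equality of levels. It therefore carries the cut of $b_{i+1}$ to that of $b'_{i+1}$. The last assertion follows by induction.
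\end{proof}

\begin{nota}[Singular complexes]
For any $Y\sub\RR^n$ we write $S(Y)=S_\RR(Y)$ and $S_N(Y)=S_N(Y\cap N^n)$. An inclusion $Y\sub Y'$ is called an \emph{equivalence} if $S(Y)\to S(Y')$ is a weak equivalence. For $J\sub\RR$ we put $Y|J=\{y\in Y: y_1\in J\}$. We identify $Y|a=Y|\{a\}$ with a subset of $\RR^{n-1}$.
\end{nota}

Besides two-out-of-three, we use the following standard properties of weak equivalences of simplicial sets.
\begin{itemize}
\item They are preserved by directed unions.
\item (Two-out-of-six.) If $\beta\alpha$ and $\gamma\beta$ are weak equivalences, so are $\alpha$, $\beta$, $\gamma$.
\item (Gluing.) A map $\bigcup_jX_j\to\bigcup_jX'_j$ between finite unions of simplicial subsets is a weak equivalence if it restricts to a weak equivalence $\bigcap_{j\in J}X_j\to\bigcap_{j\in J}X'_j$ for every nonempty set $J$ of indices.
\end{itemize}

\begin{fact}\label{tame}
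\begin{enumerate}
\item An $N$-definable set is $N$-definably homeomorphic to a union of open simplices of a finite complex, compatibly with finitely many given $N$-definable subsets \cite[Chapter~8]{Dbook}.
\item The parameter space of an $N$-definable family has a finite $N$-definable partition such that the family is definably trivial over each piece \cite[Chapter~9]{Dbook}.
\item Let $Y$ be closed, bounded and $N$-definable, and let $c\in N$. There is a $d>c$ in $N$ such that $Y|c\sub Y|[c,e]$ is an equivalence whenever $c\le e\le d$.
\item For a finite simplicial complex $K$ with ordered vertices, the natural map $K\to S_N(|K|)$ is a weak equivalence. The same holds with $\RR$ in place of $N$.
\end{enumerate}
\end{fact}

For (3), triangulate $Y|[c,c+1]$ so that the first coordinate is affine on each simplex \cite[Theorem~4.5]{Coste}, take $d$ below all vertex values that exceed $c$, and retract linearly. For (4), note that $S_N(|K|)$ is a Kan complex whose homotopy groups are the o-minimal homotopy groups of $|K|$. These are identified with the classical ones, through semialgebraic maps without parameters, by Baro and Otero \cite[\S\S3--4]{BO}, building on \cite{DK}.

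\begin{lem}\label{cover}
Let $Y$ be a definable set.
\begin{enumerate}
\item $S(Y)$ has the homotopy type of a finite complex of dimension at most $\dim Y$. If $Y$ is $N$-definable, then $S_N(Y)\to S(Y)$ is a weak equivalence.
\item Triangulate $Y$ compatibly with definable subsets $Y_1,\dots,Y_m$. Suppose that every chain of open simplices of $Y$, under the face relation, lies in a single $Y_j$. Then $\bigcup_jS(Y_j)\to S(Y)$ is a weak equivalence. This applies in particular when the $Y_j$ are closed in $Y$ and cover it.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $Y$ with a union of open simplices. Let $\Delta(Y)$ be the complex of chains of these simplices, viewed in the barycentric subdivision. Its realization is a semialgebraic deformation retract of $Y$: delete the barycentric coordinates at the vertices outside $Y$ and renormalize. Now (1) follows from Fact~\ref{tame}(4).

In (2) we have $\Delta(Y)=\bigcup_j\Delta(Y_j)$, and both $\Delta$ and $S$ commute with finite intersections. So $\Delta(Y)\to\bigcup_jS(Y_j)$ is a weak equivalence by gluing, and the assertion follows.
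\end{proof}

\begin{lem}[Sliding]\label{slide}
Let $(Y_b)$ be a definable family that is trivial over $W$. Let $\gamma:[0,1]\to W$ be a continuous definable path with $Y_{\gamma(0)}\sub Y_{\gamma(\tau)}$ for all $\tau$. Then $Y_{\gamma(0)}\sub Y_{\gamma(1)}$ is an equivalence.
\end{lem}

\begin{proof}
Let $h_b:Y_b\to F$ be the homeomorphisms of a trivialization. The restrictions of the $h_{\gamma(\tau)}$ to $Y_{\gamma(0)}$ form a definable homotopy from a homeomorphism to the inclusion followed by a homeomorphism.
\end{proof}

By Fact~\ref{tame}(2), a suitable $W$ exists whenever the family is $M$-definable and all points of the path have the same type over $M$.

\section{Approximating a definable set through windows}

Let $\GG$ be a nonempty finite set of gaps of $M$, and let $Z\sub\RR^n\times\RR$ be $M$-definable. The main results concern a single gap, but the induction in \S\ref{proofs} needs several. We write $Z_w=\{x:(x,w)\in Z\}$ and $Z^x=\{w:(x,w)\in Z\}$. Put
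\begin{align*}
A(Z)&=\{x\in M^n : \textstyle\bigcup\GG\sub Z^x\},\\
H(Z)&=\{x\in\RR^n : Z^x\text{ contains every }w\in\textstyle\bigcup\GG\text{ that is new over }M\gen x\}.
\end{align*}
Thus $H(Z)\cap M^n=A(Z)$. When $\GG=\{G(\OO)\}$, every set definable in $(M,\OO)$ has the form $A(Z)$: in Fact~\ref{tconvex}(1), replace each condition $f(x)\in\OO$ by $|f(x)|<w$. In this case $A(Z^\cpt)=M^n\mi A(Z)$.

\begin{defn}[Windows]
A \emph{window} is an interval $[s,t]$ with $s\ll t$ that is contained in a member of $\GG$. A \emph{system} is a finite set $\II$ of windows whose endpoints satisfy $s_1\ll t_1\ll s_2\ll t_2\ll\cdots$. It is an \emph{$m$-system} if each member of $\GG$ contains at least $m$ of its windows. We write $M\gen\II$ for the model generated over $M$ by the endpoints. For an interval $I$ and a finite set $\II$ of intervals, put
\[
Z^\exists(I)=\bigcup_{w\in I}Z_w,\qquad Z^\forall(I)=\bigcap_{w\in I}Z_w,
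\]
\[
P(Z,\II)=\bigcap_{I\in\II}Z^\exists(I),\qquad Z^\forall(\II)=\bigcap_{I\in\II}Z^\forall(I).
\]
\end{defn}

\begin{exam}\label{examples}
Let $w\in G(\OO)$. The disconnected set $[-w,w]\cup\{2w\}$ is an approximant of $\OO$. It is not faithful, since $S_M(\OO)$ is contractible.

Next let $A=\{(x,y): 0<2x<y,\ x\in\OO\leftrightarrow y\in\OO\}$. This set retracts vertically onto the ray $y=3x$, so $S_M(A)$ is contractible. Direct substitution gives
\[
Z_w=\{0<2x<y<w\}\cup\{2w\le 2x<y\}.
\]
This set is disconnected and does not contain the ray, so it is not even an approximant. On the other hand, $P(Z,\II)$ is the wedge $0<2x<y$ with the corners $\{x<s_j,\ y\ge t_j\}$ removed. It contains the ray and retracts onto it.
\end{exam}

\begin{lem}\label{hull}
The set $H(Z)$ is the intersection of the sets $Z^\exists(I)$ over all windows $I$. It is also the union of the $M$-definable sets $D$ with $D(M)\sub A(Z)$. The map $S_M(A(Z))\to S(H(Z))$ is a weak equivalence.
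\end{lem}

\begin{proof}
Let $x\in\RR^n$ and $N=M\gen x$. A window has infinitely many levels, so by Lemma~\ref{levels} it contains an element that is new over $N$. Conversely, if $w\in\bigcup\GG$ is new over $N$ and $w\notin Z^x$, then $Z^x$ misses the whole gap of $N$ containing $w$, and this gap contains a window. This proves the first assertion.

Being a window is a type-definable condition over $M$ on the endpoints. By saturation, the complement of $H(Z)$ is therefore type-definable over $M$. So $H(Z)$ is a union of $M$-definable sets $D$, and these satisfy $D(M)\sub A(Z)$.

Conversely, suppose that $D(M)\sub A(Z)$ and $x\in D$. Let $w\in G(\OO)\in\GG$ be new over $N=M\gen x$, and put $\OO'=\lambda(w)\cap N$. Consider the statement that, for all $y\in D$, the set $Z^y$ contains all sufficiently large elements of the valuation ring. It holds in $(M,\OO)$, hence in $(N,\OO')$ by Fact~\ref{tconvex}(2). So $Z^x$ contains $G(\OO')$, and in particular $w$. Thus $D\sub H(Z)$.

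By saturation, every definable subset of $H(Z)$ lies in one such $D$. So the map in the last assertion is the directed union of the weak equivalences $S_M(D)\to S(D)$.
\end{proof}

For a single gap, it follows that a definable set $P$ is an approximant of $A(Z)$ if and only if
\begin{equation}\label{criterion}
H(Z)\sub P\quad\text{and}\quad P\cap H(Z^\cpt)=\emptyset .
\end{equation}
This already gives the lower bound.

\begin{proof}[Proof of Theorem~\ref{sharp}]
We may assume that $N$ is small. Let $G=G(\OO)$, and let $Z$ be the set of $(x,w)$ such that an even number of coordinates of $x$ exceed $w$. Then $A_n=A(Z)$. Let $P$ be an $N$-definable approximant, and suppose that $N\cap G$ has exactly $m<n$ levels.

Divide the positive elements of $N$ into convex sets $V_0<\dots<V_{m+1}$, where $V_0$ lies below $G$, $V_{m+1}$ lies above $G$, and each of $V_1,\dots,V_m$ consists of the elements of one level. For $0\le j\le m$, the cut between $V_j$ and $V_{j+1}$ defines a gap $G_j$ of $N$. By Lemma~\ref{levels}(2), $G_0\times\dots\times G_m$ is the set of realizations of a complete type over $N$. Embed $\RR^{m+1}$ in $\RR^n$ by appending zeros. By compactness, there are $l_j\in V_j$ and $r_j\in V_{j+1}$ such that the box $\prod_j[l_j,r_j]$ is contained in $P$ or is disjoint from $P$.

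Let $y$ be either of the two corners $(l_0,r_1,l_2,\dots)$ and $(r_0,l_1,r_2,\dots)$. For $1\le i\le m$, the set $V_i$ contains either no coordinate of $y$ or exactly two, namely $r_{i-1}$ and $l_i$. Hence, if $w\in G$ is new over $M\gen y$, the number of coordinates of $y$ above $w$ is odd exactly when $r_m$ is a coordinate of $y$. This happens for just one of the corners. So one corner lies in $H(Z)$ and the other in $H(Z^\cpt)$, contradicting \eqref{criterion}.

The last assertion follows from Lemma~\ref{levels}(1).
\end{proof}

Now let $I_0,\dots,I_n$ be distinct windows of a system. They have no level in common. By Lemma~\ref{levels}(1), for each $x\in\RR^n$ one of them consists of elements that are new over $M\gen x$. The boundary points of $Z^x$ lie in $M\gen x$. Therefore
\begin{equation}\label{steady}
\text{for every $x\in\RR^n$ there is a $j$ with $I_j\sub Z^x$ or $I_j\cap Z^x=\emptyset$.}
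\end{equation}
So the sets $Z^\forall(I_j)$ cover $\bigcap_jZ^\exists(I_j)$. They need not be open or closed, but the cover still computes the homotopy type.

\begin{lem}\label{excision}
Let $I_0,\dots,I_n$ be distinct windows of a system, and let $Y\sub\bigcap_jZ^\exists(I_j)$ be definable. Then $\bigcup_jS(Y\cap Z^\forall(I_j))\to S(Y)$ is a weak equivalence.
\end{lem}

\begin{proof}
We first claim that each $x\in\RR^n$ has a neighbourhood $U_x$ such that every level of $M\gen x$ that is new over $M$ occurs in $M\gen y$ for all $y\in U_x$. Let $x'$ be a maximal subtuple of $x$ that is independent over $M$. A new element of $M\gen x$ has the form $f(x')$, with $f$ an $M$-definable function that is continuous near $x'$. For $y$ near $x$, the corresponding subtuple satisfies $|f(y')-f(x')|<1$, so the two values have the same level. There are only finitely many levels to consider, and the claim follows.

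Triangulate $Y$ compatibly with the sets $Y\cap Z^\forall(I_j)$. Let $\sigma_0<\dots<\sigma_k$ be a chain of open simplices of $Y$. Choose $x^0\in\sigma_0$ and then, successively, $x^{i+1}\in\sigma_{i+1}\cap U_{x^i}$. Some $I_j$ consists of elements that are new over $M\gen{x^k}$. By the claim they are new over every $M\gen{x^i}$. Since $x^i\in Z^\exists(I_j)$, it follows that $x^i\in Z^\forall(I_j)$ for all $i$. So the whole chain lies in $Z^\forall(I_j)$, and Lemma~\ref{cover}(2) applies.
\end{proof}

We show next that, up to homotopy, a universal condition on one window absorbs an existential condition on a neighbouring window. A family of sets is called increasing or decreasing if it is weakly so under inclusion.

\begin{lem}[Absorption]\label{absorb}
Let $s\ll t$ and $v,w$ lie in one gap $G$ of $M$. Let $(Y_{y,z})$ be an $M$-definable family with $Y_{y,z}\sub Z_z$ for $y,z\in G$. Suppose that one of the following holds:
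\begin{itemize}
\item $t\ll v\ll w$, and the family is increasing in both indices on $G$;
\item $w\ll v\ll s$, and the family is decreasing in both indices on $G$.
\end{itemize}
Then $Y_{v,w}\cap Z^\exists([s,t])\sub Y_{v,w}$ is an equivalence.
\end{lem}

\begin{proof}
In the first case choose $s\ll t'\ll v'\ll w'\ll t$. Since $Y_{v',w'}\sub Z_{w'}\sub Z^\exists([s,t])$, we have inclusions
\[
Y_{v',w'}\cap Z^\exists([s,t'])\ \sub\ Y_{v',w'}\ \sub\ Y_{v,w}\cap Z^\exists([s,t])\ \sub\ Y_{v,w}.
\]
Raise $w'$ to $w$, then $v'$ to $v$, then $t'$ to $t$. Along this path the type of the quadruple $(s,t',v',w')$ over $M$ is constant, by Lemma~\ref{levels}(2), and the first two sets grow into the last two. By Lemma~\ref{slide}, the inclusions of the first set in the third and of the second in the fourth are equivalences. Two-out-of-six finishes this case.

In the second case choose $s\ll w'\ll v'\ll s'\ll t$, use $[s',t]$ in place of $[s,t']$, and lower $w'$, $v'$, $s'$ in this order.
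\end{proof}

\begin{lem}\label{absorball}
Let $\II$ be a system, $G\in\GG$, and $\JJ$ a nonempty set of windows of $\II$ in $G$. Let $v\in G$ have a level that occurs in no window of $\II$. Let $(E_y)$ be an $M$-definable family of subsets of $\RR^n$ such that
\begin{equation}\label{side}
\begin{gathered}
\text{$(E_y)$ is increasing on $G$ and $\JJ$ lies above $v$, or}\\
\text{$(E_y)$ is decreasing on $G$ and $\JJ$ lies below $v$.}
\end{gathered}
\end{equation}
Put
\[
X=E_v\cap Z^\forall(\JJ)\cap\bigcap_{I\in\II,\ I\not\sub G}Z^\exists(I).
\]
Then $X\cap P(Z,\II)\sub X$ is an equivalence.
\end{lem}

For a constant family $(E_y)$, a suitable $v$ always exists.

\begin{proof}
For a set $\KK\sub\II\mi\JJ$ of windows in $G$, put $X(\KK)=X\cap\bigcap_{I\in\KK}Z^\exists(I)$. It suffices to find, in each nonempty $\KK$, a window $I$ such that $X(\KK)\sub X(\KK\mi\{I\})$ is an equivalence.

Choose $I\in\KK$ and $I^*\in\JJ$ that are consecutive in $\KK\cup\JJ$, and let $w$ be the endpoint of $I^*$ facing $I$. Let $M'$ be generated over $M$ by the endpoints, other than $w$, of the windows used in defining $X(\KK\mi\{I\})$, and also by $v$ if $v$ is not between $I$ and $I^*$. By Lemma~\ref{levels}(2), $I$ and $w$ lie in a single gap $G'\sub G$ of $M'$.

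In the definition of $X(\KK\mi\{I\})$, replace $w$ by a variable $z$. If $v$ is between $I$ and $I^*$, replace it by a variable $y$. Otherwise let $y$ be a dummy variable, and give it any value whose level is strictly between those of $I$ and that of $w$. This exhibits $X(\KK\mi\{I\})$ as a member of an $M'$-definable family $(Y_{y,z})$.

Because of the factor $Z^\forall(I^*)$, we have $Y_{y,z}\sub Z_z$ on $G'$. The family is increasing in both indices if $I$ is below $I^*$, and decreasing in both otherwise; for the index $y$ this is \eqref{side}. Now apply Lemma~\ref{absorb} over $M'$.
\end{proof}

\begin{cor}\label{delete}
Let $\II'\sub\II$ be $(n+1)$-systems.
\begin{enumerate}
\item Suppose that they differ only in the gap $G$. Let $v$ and $(E_y)$ be as in Lemma~\ref{absorball}, with \eqref{side} holding for the set of all windows of $\II'$ in $G$. Then $E_v\cap P(Z,\II)\sub E_v\cap P(Z,\II')$ is an equivalence.
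\item In general, $P(Z,\II)\sub P(Z,\II')$ is an equivalence.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), choose $n+1$ windows of $\II'$ in $G$. By Lemma~\ref{excision} and gluing, it suffices to prove the assertion after intersecting with $Z^\forall(\JJ)$, for each nonempty set $\JJ$ of these windows. The two sets then become $X\cap P(Z,\II)$ and $X\cap P(Z,\II')$, with $X$ as in Lemma~\ref{absorball}. Both inclusions in $X$ are equivalences. For (2), apply (1) to one gap at a time, with $E_y=\RR^n$.
\end{proof}

\section{Proof of the main theorem}\label{proofs}

We first treat closed and bounded sets $Z$, then remove this restriction, and finally reduce the number of parameters to $n$.

\begin{prop}\label{compact}
Suppose that $Z\sub\RR^n\times\RR$ is closed and bounded and that $\II$ is an $(n+1)$-system. Then $H(Z)\sub P(Z,\II)$ is an equivalence.
\end{prop}

\begin{proof}
We argue by induction on $n$, simultaneously for all $M$, $\GG$, $Z$ and $\II$. Write $H=H(Z)$ and $P=P(Z,\II)$. For $x\in M^n$, the set $Z^x$ contains or misses each gap. So $P\cap M^n=A(Z)$, which settles the case $n=0$.

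Let $n>0$. By Corollary~\ref{delete}(2) we may add windows and assume that $\II$ is a $(2n+2)$-system. The set $P$ is closed and bounded. If $D\sub H$ is $M$-definable, then its closure lies in $P$, so the $M$-points of the closure lie in $A(Z)$, and the closure lies in $H$ by Lemma~\ref{hull}. Thus every definable subset of $H$ is contained in a member of the directed family $\DD$ of closed and bounded $M$-definable subsets of $H$.

Call an interval $J$, possibly a point, \emph{good} if $H|J\sub P|J$ is an equivalence. Apply Lemma~\ref{cover}(2) to $P$ and to the members of $\DD$, pass to the union over $\DD$, and glue. This shows:
\begin{equation}\label{concatenate}
\text{if $[a,b]$, $[b,c]$ and the point $b$ are good, then $[a,c]$ is good.}
\end{equation}
An \emph{$M$-interval} is an interval $[l,r]$ with $l\le r$ in $M$. We must find a good $M$-interval that contains the projection of $P$.

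\medskip
\textbf{Stage (1)}: \emph{Every $1$-type $p$ over $M$ has a good realization. In particular, every point of $M$ is good.}

For $a\in\RR$, let $\GG_a$ be the set of gaps of $M\gen a$ that are contained in members of $\GG$. Directly from the definitions, $P|a=P(Z|a,\II)$ and $H|a=H(Z|a)$, where the latter is formed with respect to $M\gen a$ and $\GG_a$. By the inductive hypothesis, $a$ is good if $\GG_a$ is finite and $\II$ is an $n$-system for $\GG_a$.

Let $a$ realize $p$. If $M\gen a$ meets no member of $\GG$, then $\GG_a=\GG$ and we are done. Otherwise $h(a)\in G$ for some $M$-definable $h$ and some $G\in\GG$. All elements of $G$ have the same type over $M$. So we may choose the realization $a$ such that the level of $v=h(a)$ occurs in no window of $\II$, and at least $n+1$ windows of $\II$ in $G$ lie on each side of $v$. We call such an $a$ \emph{central}. By Lemma~\ref{levels}(1), $\GG_a$ arises from $\GG$ by replacing $G$ with $\{w\in G:w\ll v\}$ and $\{w\in G:v\ll w\}$. So a central realization is good.

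\medskip
Put $N=M\gen\II$, and choose a finite set $F\sub N$ such that $P$ is trivial over every interval that misses $F$. Recall that $M$ is cofinal in $N$. So the elements of $F\mi M$ realize finitely many irrational cuts of $M$, which we call \emph{exceptional}.

\medskip
\textbf{Stage (2)}: \emph{An $M$-interval $J$ that contains no exceptional cut is good.}

This is an argument of Vietoris--Smale type. Write $\|Y\|$ for the geometric realization of $S(Y)$. Given $D\sub D'$ in $\DD$ and an interval $L$, say that $(D,D')$ \emph{compresses} $L$ if the inclusion
\[
(\|P|L\|,\|D|L\|)\longrightarrow(\|P|L\|,\|D'|L\|)
\]
is homotopic, as a map of pairs, to a map into $\|D'|L\|$. Since these are CW pairs, the homotopy may then be taken stationary on $\|D|L\|$. The property persists when $D'$ is enlarged. We need two further observations.
\begin{itemize}
\item[(a)] Suppose that $L'\sub L$ and that $Y|L'\sub Y|L$ is an equivalence for $Y=P,D,D'$. Then $(D,D')$ compresses $L$ if and only if it compresses $L'$. Indeed, a map of CW pairs that is a homotopy equivalence on both terms is a homotopy equivalence of pairs.
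\item[(b)] If $a$ is good, then for every $D$ there is a $D'$ such that $(D,D')$ compresses $a$. Indeed, $\|P|a\|$ strongly deformation retracts onto $\|H|a\|$. By triangulation, the pair $(\|P|a\|,\|D|a\|)$ is homotopy equivalent to a finite CW pair. The image of this finite pair under the retraction is compact, so it lies in some $\|D'|a\|$.
\end{itemize}

Fix $D\in\DD$. We claim that every type $p$ over $M$ in $J$ lies in an $M$-interval $J_p$, all of whose closed subintervals, points included, are compressed by a single pair $(D,D'_p)$. Take a good realization $a$ of $p$, and take $D'_p$ from (b).

If $a\in M$, let $J_p=\{a\}$. If $p$ is irrational, no element of $F$ realizes it. So $P$, $D$ and $D'_p$ are each trivial over some $M$-interval $J_p\ni a$, and (a) applies.

Suppose that $a$ is infinitesimally to the right of some $c\in M$. Enlarge $D'_p$ so that $c$ is compressed too. Since $M$ is cofinal in $N$, there is a $d>c$ in $M$ such that $P$, $D$ and $D'_p$ are each trivial over $(c,d]$ and satisfy Fact~\ref{tame}(3) with this $d$. Take $J_p=[c,d]$. By (a), the subintervals of $(c,d]$ are compressed because $a$ is, and those beginning at $c$ are compressed because $c$ is. The left-hand case is symmetric. This proves the claim.

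By compactness, finitely many of the $J_p$ cover $J$. So there is a $D'$ such that $(D,D')$ compresses every point of $J$. Applying the claim again, now to $D'$, we obtain a $D''$ and a subdivision of $J$ into $M$-intervals $J_1,\dots,J_k$, each compressed by $(D',D'')$.

Consider the space $\bigcup_i\|P|J_i\|$. First deform the fibres over the subdivision points into $D'$, keeping $D$ fixed. By the homotopy extension property, this extends to a deformation of each $\|P|J_i\|$ within itself that is stationary on $\|D|J_i\|$. On each piece, follow it by the deformation given by $(D',D'')$. These second deformations agree on the overlaps, because the overlaps have already been moved into $D'$, where the deformations are stationary.

We have thus deformed $\bigcup_i\|P|J_i\|$ into $\bigcup_i\|D''|J_i\|$, keeping $\bigcup_i\|D|J_i\|$ fixed. By Lemma~\ref{cover}(2) and the reasoning in (a), the pair $(D,D'')$ compresses $J$.

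Finally, a map from a ball to $\|P|J\|$ that sends the boundary into $\|H|J\|$ sends it into $\|D|J\|$ for some $D\in\DD$. By what we have shown, it is homotopic relative to the boundary to a map into $\|H|J\|$. So $J$ is good.

\medskip
\textbf{Stage (3)}: \emph{Every sufficiently small $M$-interval around an exceptional cut $p$ is good.}

Let $a_0\in N$ realize $p$, and let $k$ be the number of endpoints of $\II$. By exchange, $N$ is generated over $M\gen{a_0}$ by $k-1$ elements. By Lemma~\ref{levels}(1), some endpoint is not new over $M\gen{a_0}$. So $M\gen{a_0}$ meets some $G\in\GG$. Hence $p$ has a central realization $a$, with $v=h(a)\in G$ as in Stage~(1). By monotonicity, $a=f(v)$ for an $M$-definable $f$ that maps $G$ strictly monotonically onto the set of realizations of $p$.

We show that $[l,a]$ is good for all $l\in M$ below $p$ and sufficiently close to it. The same argument applies on the right of $a$, and then \eqref{concatenate} finishes this stage. Since $l$ is good, it suffices to prove that
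\begin{equation}\label{two}
P|l\sub P|[l,a]\quad\text{and}\quad H|l\sub H|[l,a]
\end{equation}
are equivalences.

Form $\II'$ from $\II$ by deleting the windows in $G$ below $v$ if $f$ increases, and those above $v$ if $f$ decreases. This is an $(n+1)$-system. Put $P'=P(Z,\II')$. Apply Corollary~\ref{delete}(1) to the family $E_y=\{x: l\le x_1\le f(y)\}$, and to the constant family $\{x:x_1=l\}$. We find that $P|[l,a]\sub P'|[l,a]$ and $P|l\sub P'|l$ are equivalences.

A realization of $p$ in $M\gen{\II'}$ has the form $f(y)$ with $y\in G\cap M\gen{\II'}$. By Lemma~\ref{levels}(2), $y$ has the level of an endpoint of $\II'$, and so $f(y)>a$ by the choice of $\II'$. Now $P'$ is trivial over the intervals that miss a certain finite subset of $M\gen{\II'}$. It is therefore trivial over $[l,a]$ once $l$ is close to $p$. Then $P'|l\sub P'|[l,a]$ is an equivalence, and hence so is the first inclusion in \eqref{two}.

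Take $l$ so close to $p$ that, in addition, $[l,l']$ misses $F$ whenever $l'\in M$ and $l<l'<a$. Such an interval is good by Stage~(2), and $P$ is trivial over it. Since $l$ is good, $H|l\sub H|[l,l']$ is an equivalence.

Each $D\in\DD$ is $M$-definable, so it is trivial over $[l',a]$ for all $l'$ close enough to $p$. For such $l'$, the inclusion $D|[l,l']\sub D|[l,a]$ is an equivalence. Taking the directed union over these pairs $(D,l')$, we see that
\[
\bigcup_{l'}S(H|[l,l'])\longrightarrow S(H|[l,a])
\]
is a weak equivalence. So the second inclusion in \eqref{two} is an equivalence as well.

\medskip
\textbf{Stage (4)}: Take an $M$-interval that contains $F$ and the projection of $P$. Subdivide it into small $M$-intervals around the exceptional cuts and $M$-intervals containing no exceptional cut. All the pieces and all the subdivision points are good. By \eqref{concatenate}, the whole interval is good.
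\end{proof}

For the rest of the paper, $\GG=\{G(\OO)\}$.

\begin{prop}\label{general}
Let $Z\sub\RR^n\times\RR$ be any $M$-definable set, and let $\II=\{I_0,\dots,I_n\}$ be a system of $n+1$ windows. Then $P(Z,\II)$ is a faithful approximant of $A(Z)$.
\end{prop}

\begin{proof}
Write $P(Z)=P(Z,\II)$. By Lemma~\ref{hull} and \eqref{steady}, this set satisfies \eqref{criterion}, so it is an approximant.

We first show that, with $K$ ranging over the closed and bounded $M$-definable subsets of $Z$,
\begin{equation}\label{exhaust}
\bigcup_KS(P(K))\longrightarrow S(P(Z))\quad\text{is a weak equivalence.}
\end{equation}
By Lemma~\ref{excision}, Lemma~\ref{absorball} and gluing, the inclusions
\[
S(P(Z))\ \longleftarrow\ \bigcup_jS(P(Z)\cap Z^\forall(I_j))\ \longrightarrow\ \bigcup_jS(Z^\forall(I_j))
\]
are weak equivalences. The same holds for each $K$, compatibly with inclusions. By gluing once more, it suffices to show that $\bigcup_KS(K^\forall(\JJ))\to S(Z^\forall(\JJ))$ is a weak equivalence for every nonempty $\JJ\sub\II$. By Lemma~\ref{cover}(1) we may replace $S$ by $S_N$, where $N=M\gen\II$. We claim that the two sides are then equal.

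Let $b$ be the tuple of endpoints of $\II$. For another tuple $b'$, let $U(b')$ be the union of the closed intervals that correspond to $\JJ$. The image of a simplex of $S_N(Z^\forall(\JJ))$, extended to $\RR$, is a closed and bounded set $L_b$ belonging to an $M$-definable family $(L_{b'})$. Choose an $M$-definable set $W\ni b$ over which this family is trivial, and such that $L_{b'}\times U(b')\sub Z$ for all $b'\in W$.

By Lemma~\ref{levels}(2), $b$ is independent over $M$, so it is an interior point of $W$. Since $M$ is cofinal in $N$, there is a positive $c\in M$ such that $|b|\le c$ and $b$ has distance at least $1/c$ from $W^\cpt$. Replacing $W$ by the set defined by these two conditions, we may assume that $W$ is closed and bounded. By triviality, $\{(b',x): b'\in W,\ x\in L_{b'}\}$ is then closed and bounded. Hence so is the $M$-definable set
\[
K=\bigcup_{b'\in W}L_{b'}\times U(b')\ \sub\ Z .
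\]
Since $L_b\sub K^\forall(\JJ)$, this proves the claim, and with it \eqref{exhaust}.

If $D\sub H(Z)$ is $M$-definable, then $P(Z\cup(D\times\RR))=P(Z)\cup D=P(Z)$. Let $\KK$ be the directed family of closed and bounded $M$-definable sets that lie in $Z\cup(D\times\RR)$ for some such $D$. Apply \eqref{exhaust} to each $Z\cup(D\times\RR)$ and take the union over $D$. This shows that $\bigcup_{K\in\KK}S(P(K))\to S(P(Z))$ is a weak equivalence.

Moreover, $S_M(A(Z))=\bigcup_{K\in\KK}S_M(A(K))$. Indeed, $A(K)\sub A(Z)$ for $K\in\KK$, and a simplex of $S_M(A(Z))$ with image $D(M)$ lies in $A(D\times[0,r])$ for any $r\in M$ above $\OO$. By Lemma~\ref{hull} and Proposition~\ref{compact}, each map $S_M(A(K))\to S(P(K))$ is a weak equivalence. Taking the union over $\KK$ completes the proof.
\end{proof}

The approximant just obtained uses $2n+2$ parameters. To bring this down to $n$, we widen the windows until the facing endpoints of neighbouring windows are interdefinable and the two outermost endpoints lie in $M$.

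\begin{proof}[Proof of Theorem~\ref{main}]
Write $A=A(Z)$. By Lemma~\ref{levels}(2), the tuples $s_0\ll t_0\ll\dots\ll s_n\ll t_n$ in $G(\OO)$ realize a single type over $M$. The set of these tuples is the directed intersection of the $M$-definable sets $W(l,r,g)$ given by
\[
l\le s_0,\qquad g(s_j)\le t_j\ \ (j\le n),\qquad g(t_j)\le s_{j+1}\ \ (j<n),\qquad t_n\le r,
\]
where $0<l\in\OO$, $\OO<r\in M$ and $g\in\Phi$. By compactness, we may fix $l$, $r$, $g$ such that, over $W=W(l,r,g)$, the family $\bigcap_jZ^\exists([s_j,t_j])$ is trivial and the intervals $[s_j,t_j]$ satisfy \eqref{steady}. Put
\[
J_0=[l,u_1],\qquad J_j=[g(u_j),u_{j+1}]\ \ (0<j<n),\qquad J_n=[g(u_n),r],
\]
and define
\[
P_u=\bigcap_{j=0}^nZ^\exists(J_j).
\]

Let $u_1\ll\dots\ll u_n$ lie in $G(\OO)$. Choose a system $\II$ of windows $I_j=[s_j,t_j]\sub J_j$. Every tuple of intervals $[s'_j,t'_j]$ with $I_j\sub[s'_j,t'_j]\sub J_j$ belongs to $W$, since $l\le s'_0$, $t'_n\le r$, and
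\[
g(s'_j)\le g(s_j)\le t_j\le t'_j,\qquad g(t'_j)\le g(u_{j+1})\le s'_{j+1}.
\]
Widen each $I_j$ linearly to $J_j$. By Lemma~\ref{slide}, $P(Z,\II)\sub P_u$ is an equivalence.

Clearly $H(Z)\sub P_u$. If $x\in H(Z^\cpt)$, then by Lemma~\ref{hull} no $J_j$ is contained in $Z^x$. Since the $J_j$ satisfy \eqref{steady}, one of them misses $Z^x$, and so $x\notin P_u$. Thus $P_u$ is an approximant by \eqref{criterion}, and it is faithful by Proposition~\ref{general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
The first assertion follows from Proposition~\ref{general} and Lemma~\ref{cover}(1).

Let $(M',\OO')$ be an elementary extension of $(M,\OO)$, which we may place inside $\RR$, and let $A'$ be the corresponding set. The same $Z$ presents both $A$ and $A'$, and a system $\II$ of $n+1$ windows in $G(\OO')$ is also a system in $G(\OO)$. In
\[
S_M(A)\longrightarrow S_{M'}(A')\longrightarrow S(P(Z,\II)),
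\]
the second map and the composite are weak equivalences. Hence so is the first.

By Fact~\ref{tconvex}(1), a family definable in $(M,\OO)$ has the form $A(Z(e))$, $e\in M^k$, for an $M$-definable family $(Z(e))_e$. For fixed $\II$, the sets $P(Z(e),\II)$ belong to one definable family. By Fact~\ref{tame}(2), they have only finitely many definable homeomorphism types.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{oneparameter}]
Every element that is $\emptyset$-definable in $T'$ lies in $\OO$. So each $\zeta_i$ is continuous and strictly increasing beyond an element of $\OO$. By $T'$-convexity, $\zeta_i$ and its inverse send large elements of $\OO$ into $\OO$. Hence $\zeta_i$ maps $G(\OO)$ to itself. Likewise, for each $g\in\Phi$ the inequality $g\circ\zeta_i<\zeta_{i+1}$ holds beyond an element of $\OO$. So $\zeta_0(v)\ll\dots\ll\zeta_{n-1}(v)$, and Theorem~\ref{main} applies.
\end{proof}

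\begin{rem}
The approximants of Proposition~\ref{general} are monotone in $Z$. If $A'\sub A$, we may choose presentations with $Z'\sub Z$, and then the pair $(P(Z,\II),P(Z',\II))$ computes the relative homotopy and homology of $(A,A')$. They are also compatible with restriction. For every $M$-definable $E$ we have $P(Z\cap(E\times\RR),\II)=P(Z,\II)\cap E$. So the single set $P(Z,\II)$ yields faithful approximants of all the sets $A\cap E(M)$ at once.
\end{rem}

\end{document}
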